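\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\title[Property A and ONL by convex separation]
{Property A and the operator norm localization property by convex separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of H. Sako that
property A and the operator norm localization property
are equivalent for metric spaces with bounded geometry.
The difficult implication is obtained by separating two convex cones in a
finite-dimensional space and localizing a power of one symmetric matrix.
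\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two large scale properties of metric spaces that arise in
operator K-theory.
\textit{Property A}, due to G. Yu \cite{Yu}, is a F{\o}lner type condition which
implies the coarse Baum--Connes conjecture for spaces with bounded geometry.
\textit{The operator norm localization property} (ONL), due to
X. Chen, R. Tessera, X. Wang, and G. Yu \cite{CTWY}, asks that a fixed fraction
of the norm of a finite propagation operator be attained on a vector with small support.
H. Sako \cite[Theorem 4.1]{Sako} proved that they are equivalent under bounded geometry.

The difficulty lies in passing from ONL to property A. We know of two earlier routes.
\begin{itemize}
\item
Sako shows that the constant in ONL can be taken close to $1$, and deduces that a
compression map on an operator system has an inverse with completely bounded norm
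close to $1$. A perturbation and extension theorem \cite[Appendix B]{BO} replaces this
inverse by a completely positive map. That map yields a positive definite kernel,
and the kernel characterization of property A \cite{Tu} finishes the proof.
\item
Brodzki, Niblo, \v{S}pakula, Willett, and Wright \cite{BNSWW} derive uniform local
amenability from ONL, and suggest looking for a more geometric proof of Sako's implication.
Elek \cite{Elek} shows that uniform local amenability implies property A for graphs
of bounded degree. The version of this step that is independent of Sako's theorem
\cite[Section 2]{ET} passes in turn through local, weighted, and strong hyperfiniteness.
\end{itemize}

Our proof has two steps. If property A fails, a separating hyperplane gives a finite
weighted graph whose normalized adjacency matrix $a$ has norm at most $\lambda<1$ on
every ball of a prescribed large radius. Since $a$ has a fixed vector, $a^n$ has
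norm at least $1$, while it shrinks each vector with small support by the factor
$\lambda^n$. This contradicts ONL.
The proof starts from the definitions of the two properties. Apart from basic facts on
Hilbert spaces, it uses only separation of convex sets and compactness in finite dimensions.

Several ingredients have precedents.
Convex duality was applied to property A by Elek \cite[Lemma 4.1]{Elek}, who credits
the argument to Cs\'oka, and by Bell and Nag\'orko \cite{BN}.
ONL is tested on a graph Laplacian in \cite{BNSWW}, and local spectral gaps are
exploited by Roe and Willett \cite{RW}.
Powers of an operator are used to improve the localization constant in
\cite[Proposition 3.1]{Sako}, following \cite{CTWY}.
Lemma \ref{vectors} is standard, and our proof that property A implies ONL is
Sako's estimate written in terms of vectors.
The new point is to apply duality to an inequality that is homogeneous and quadratic.
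The separating functional is then already a matrix to which ONL applies, so the
intermediate notions of both routes are not needed.

The last section collects some other equivalent conditions that come out of the same proof.

\section{Preliminaries}

\subsection{Metric spaces with bounded geometry}
We write $N(x,S)$ for the closed ball of radius $S$ around $x$.
Throughout, $(X,d)$ is a non-empty metric space with \textit{bounded geometry}, which means that
\[
K_S=\sup_{x\in X}|N(x,S)|
\]
is finite for each $S>0$. In particular, $X$ is countable and discrete.

\subsection{Property A}
We use Yu's definition \cite[Definition 2.1]{Yu} in the form given in \cite{Sako}.

\begin{definition}
The space $X$ has \textit{property A} if, given $R>0$ and $\epsilon>0$, one can find
$S>0$ and finite sets $A_x\subseteq N(x,S)\times\mathbb{N}$, $x\in X$, with
$|A_x\bigtriangleup A_y|<\epsilon|A_x\cap A_y|$ whenever $d(x,y)\le R$.
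\end{definition}

By an \textit{$(R,S,\lambda)$-family} we mean a family $\{\xi_x\}_{x\in X}$ of
non-negative unit vectors in $\ell_2(X)$ such that
\[
\supp(\xi_x)\subseteq N(x,S),\qquad
\langle\xi_x,\xi_y\rangle\ge\lambda\quad\text{if } d(x,y)\le R.
\]
The following reformulation goes back to Higson and Roe \cite{HR}; see also
\cite[Proposition 3.2]{Tu}. We include the proof for completeness.

\begin{lemma}\label{vectors}
The space $X$ has property A if and only if, for all $R>0$ and $0<\lambda<1$,
an $(R,S,\lambda)$-family exists for some $S>0$.
\end{lemma}

\begin{proof}
Given the sets $A_x$, which are necessarily non-empty, let $\xi_x(z)^2$ be the
proportion of $A_x$ lying in $\{z\}\times\mathbb{N}$. For $d(x,y)\le R$ we get
$\langle\xi_x,\xi_y\rangle\ge|A_x\cap A_y|/|A_x\cup A_y|>1/(1+\epsilon)$.

Given an $(R,S,\lambda)$-family and $M>0$, put
$A_x=\{(z,j) \mid 1\le j\le M\xi_x(z)^2\}$. Then $|A_x|\ge M-K_S$.
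For $d(x,y)\le R$, the Cauchy--Schwarz inequality gives
\[
|A_x\bigtriangleup A_y|
\le M\|\xi_x-\xi_y\|\,\|\xi_x+\xi_y\|+2K_S
\le 2M\sqrt{1-\lambda^2}+2K_S .
\]
Since $|A_x\cap A_y|\ge|A_x|-|A_x\bigtriangleup A_y|$, it suffices to take $\lambda$
close to $1$ and then $M$ large.
\end{proof}

\subsection{The operator norm localization property}
Let $\mathcal{H}$ be a separable infinite-di\-men\-sion\-al Hilbert space and let $\nu$ be a
non-zero positive locally finite measure on $X$.
For $\zeta\in L^2((X,\nu),\mathcal{H})$, let $\zeta_x$ be the product of $\zeta$ with
the characteristic function of $\{x\}$. Thus $\|\zeta\|^2=\sum_x\|\zeta_x\|^2$.
A bounded operator $a$ has \textit{propagation at most $R$} if
$\langle a\zeta_y,\eta_x\rangle=0$ for all vectors $\zeta,\eta$ whenever $d(x,y)>R$.

\begin{definition}[Definitions 2.2 and 2.3 in \cite{CTWY}]\label{ONL}
The space $X$ has \textit{ONL} if there are $0<c\le1$ and
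$f\colon\mathbb{N}\to\mathbb{N}$ for which the following holds.
For each $\nu$, each $R\in\mathbb{N}$, and each bounded operator $a$ on
$L^2((X,\nu),\mathcal{H})$ with propagation at most $R$, some vector $\zeta\neq0$ satisfies
\[
\diam(\supp(\zeta))\le f(R),\qquad \|a\zeta\|\ge c\|a\|\|\zeta\|.
\]
\end{definition}

\section{A criterion for property A}

A \textit{weight of range $R$} is a non-zero, symmetric, finitely supported function
$w\colon X\times X\to[0,\infty)$ which vanishes when $d(x,y)>R$.
Its \textit{degree function} is $m(x)=\sum_y w(x,y)$.

\begin{proposition}\label{criterion}
Let $R,S>0$ and $0<\lambda<1$. Suppose that for each weight $w$ of range $R$ there is
a function $\phi\colon X\to[0,\infty)$, supported in a ball of radius $S$, such that
\begin{equation}\label{local}
\sum_{x,y}w(x,y)\phi(x)\phi(y)>\lambda\sum_x m(x)\phi(x)^2 .
\end{equation}
Then an $(R,S,\lambda)$-family exists.
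\end{proposition}

\begin{proof}
Fix a non-empty finite set $F\subseteq X$ and put
$E=\{(x,y)\in F\times F\mid d(x,y)\le R\}$.
For each $\phi\ge0$ supported in a ball of radius $S$, define $g_\phi\in\mathbb{R}^E$ by
\[
g_\phi(x,y)=\phi(x)\phi(y)-\frac{\lambda}{2}\left(\phi(x)^2+\phi(y)^2\right).
\]
The finite sums of these vectors form a convex cone, because
$t g_\phi=g_{\sqrt{t}\phi}$ for $t\ge0$.

We claim that this cone meets $(0,\infty)^E$. If not, the two convex cones are separated
by a hyperplane through the origin. So there is a non-zero $w\in[0,\infty)^E$ with
$\langle w,g_\phi\rangle\le0$ for all $\phi$. Each $g_\phi$ is symmetric, so we may
replace $w(x,y)$ by $w(x,y)+w(y,x)$. Extended by zero, $w$ is then a weight of range $R$.
But $\langle w,g_\phi\rangle$ is the left side of \eqref{local} minus the right side,
which contradicts the hypothesis.

Thus there are finitely many functions $\phi_i\ge0$, supported in balls $N(z_i,S)$, with
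$\sum_i g_{\phi_i}>0$ at every point of $E$. Put
\[
\eta_x(z)=\Big(\sum_{i\,:\,z_i=z}\phi_i(x)^2\Big)^{1/2}.
\]
Then $\supp(\eta_x)\subseteq N(x,S)$ and $\|\eta_x\|^2=\sum_i\phi_i(x)^2$.
For $(x,y)\in E$, the Cauchy--Schwarz inequality gives
\[
\langle\eta_x,\eta_y\rangle\ge\sum_i\phi_i(x)\phi_i(y)
>\frac{\lambda}{2}\left(\|\eta_x\|^2+\|\eta_y\|^2\right)
\ge\lambda\|\eta_x\|\|\eta_y\| .
\]
The case $x=y$ shows that $\eta_x\ne0$ for $x\in F$. Hence the vectors
$\xi^F_x=\eta_x/\|\eta_x\|$ have the required properties on $F$.

Now let $F$ run through an increasing sequence with union $X$. For fixed $x$, the vectors
$\xi_x^F$ lie in the unit sphere of the finite-dimensional space $\ell_2(N(x,S))$.
Along a diagonal subsequence they converge for every $x$, and the limits form an
$(R,S,\lambda)$-family.
\end{proof}

\section{Main theorem}

\begin{theorem}[Sako]\label{main}
For a metric space $X$ with bounded geometry, property A and ONL are equivalent.
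\end{theorem}

\begin{proof}[Proof that property A implies ONL]
Fix any $0<c<1$. Given $R\in\mathbb{N}$, choose $0<\lambda<1$ with $c+K_R(1-\lambda)<1$,
and take an $(R,S,\lambda)$-family $\{\xi_x\}$ from Lemma \ref{vectors}.
We show that $f(R)=\lceil 2S\rceil$ works.

Suppose that an operator $a$ on $L^2((X,\nu),\mathcal{H})$ with propagation at most $R$
admits no vector as in Definition \ref{ONL}. Then $a\ne0$, and
$\|a\zeta\|\le c\|a\|\|\zeta\|$ for all $\zeta$ supported in a ball of radius $S$.
Let $p_z$ be multiplication by the function $x\mapsto\xi_x(z)$, which is supported in
$N(z,S)$. Note that $\sum_z\|p_z\zeta\|^2=\|\zeta\|^2$.
For finitely supported unit vectors $\zeta$ and $\eta$, expanding both sides shows that
\[
\langle a\zeta,\eta\rangle
=\sum_z\langle ap_z\zeta,p_z\eta\rangle
+\sum_{d(x,y)\le R}\left(1-\langle\xi_x,\xi_y\rangle\right)\langle a\zeta_y,\eta_x\rangle .
\]
Applying the Cauchy--Schwarz inequality to each sum, we get
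\begin{align*}
|\langle a\zeta,\eta\rangle|
&\le c\|a\|\sum_z\|p_z\zeta\|\|p_z\eta\|
+(1-\lambda)\|a\|\sum_{d(x,y)\le R}\|\zeta_y\|\|\eta_x\|\\
&\le\left(c+K_R(1-\lambda)\right)\|a\| .
\end{align*}
Taking the supremum over $\zeta$ and $\eta$ gives the contradiction $\|a\|<\|a\|$.
\end{proof}

\begin{proof}[Proof that ONL implies property A]
Let $c$ and $f$ be as in Definition \ref{ONL}. Given $R\in\mathbb{N}$ and $0<\lambda<1$,
choose $n$ with $\lambda^n<c$ and put $S=f(nR)+nR$.
By Proposition \ref{criterion} and Lemma \ref{vectors}, it suffices to find, for each
weight $w$ of range $R$, a function $\phi\ge0$ that is supported in a ball of radius $S$
and satisfies \eqref{local}.

Let $a$ be the operator on $\ell_2(X,\mathcal{H})$ with the scalar matrix
\[
a_{x,y}=\frac{w(x,y)}{\sqrt{m(x)m(y)}},
\]
where $0/0$ is read as $0$. It has finitely many non-zero entries, is self-adjoint, and has
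propagation at most $R$. It fixes the vector $x\mapsto\sqrt{m(x)}\,h$ for every
$h\in\mathcal{H}$, so $\|a^n\|\ge1$.
Applying ONL to $a^n$ and the counting measure, we obtain a unit vector $\zeta$ with
\[
\diam(\supp(\zeta))\le f(nR),\qquad\|a^n\zeta\|\ge c .
\]

Pick $z\in\supp(\zeta)$ and let $P$ be the projection onto $\ell_2(N(z,S),\mathcal{H})$.
All of $\zeta,a\zeta,\dots,a^n\zeta$ are supported in $N(z,S)$, so
$(PaP)^n\zeta=a^n\zeta$. Therefore $\|PaP\|^n\ge c>\lambda^n$.
As $PaP$ is self-adjoint, some unit vector $\eta$ supported in $N(z,S)$ satisfies
$|\langle a\eta,\eta\rangle|>\lambda$.
Put $\phi(x)=\|\eta(x)\|/\sqrt{m(x)}$ where $m(x)>0$, and $\phi(x)=0$ elsewhere. Then
\[
\sum_{x,y}w(x,y)\phi(x)\phi(y)\ge|\langle a\eta,\eta\rangle|>\lambda
\ge\lambda\sum_x m(x)\phi(x)^2 ,
\]
which is \eqref{local}.
\end{proof}

\section{Conditions equivalent to property A}

The freedom to change the constant, the measure, and the coefficient space in ONL is
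established in \cite[Proposition 3.1]{Sako} as a preparation for the main theorem.
Here it is a consequence of the proof.

\begin{theorem}\label{equivalent}
Each of the following is equivalent to property A of $X$:
\begin{enumerate}
\item\label{everyc}
for every $0<c<1$, the space $X$ has ONL with constant $c$;
\item\label{scalar}
for some $c$ and $f$, the condition in Definition \ref{ONL} holds for operators on $\ell_2(X)$;
\item\label{kesten}
for all $R>0$ and $0<\lambda<1$, the hypothesis of Proposition \ref{criterion} holds for some $S>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both halves of the proof of Theorem \ref{main} are valid for any non-zero Hilbert space
$\mathcal{H}$. The first half allows any $0<c<1$, so property A implies \eqref{everyc} and
\eqref{scalar}. The second half uses only the counting measure, so each of these implies
\eqref{kesten}. Proposition \ref{criterion} and Lemma \ref{vectors} lead from
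\eqref{kesten} back to property A.
\end{proof}

Condition \eqref{kesten} says that every finite reversible random walk with steps of length
at most $R$ has spectral radius close to $1$ when it is killed outside a suitable ball of
uniformly bounded radius. It may be compared with Kesten's criterion for amenability \cite{Kesten}.

It is also a quadratic relative of the property ULA$_\mu$ of \cite[Definition 2.5]{BNSWW}.
That property provides, for $R,\epsilon>0$, a number $S$ such that every probability measure
$\mu$ on $X$ admits a set $Y$ with $\diam(Y)\le S$ and $\mu(Y')<(1+\epsilon)\mu(Y)$,
where $Y'$ is the closed $R$-neighborhood of $Y$.
Given a weight of range $R$, take $\mu$ proportional to $m$ and let $\phi$ be the
characteristic function of $Y'$, which lies in a ball of radius $S+R$.
The left side of \eqref{local} is at least $\sum_{x\in Y}m(x)$, so \eqref{local} holds with
$\lambda=1/(1+\epsilon)$.
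Thus Proposition \ref{criterion} also gives a direct proof that ULA$_\mu$ implies property A,
an implication deduced from Theorem \ref{main} in \cite[Section 5]{Sako}.

\end{document}
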